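# Factorization and resummation of s-channel single top quark production at the absolute threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the total cross section for s-channel single top production in the limit $\hat s\to m_t^2$. The recoiling antibottom quark is then soft, and the hard function of the known threshold factorization formula contains double logarithms of its own. We sum the terms $\alpha_s^n\ln^{2n}(1-m_t^2/\hat s)$ to all orders, with exact colour dependence. The result is the Drell–Yan Sudakov factor times a function generated by colour exchange between the two quark lines. This function is not an exponential. We obtain it in closed form from a $2\times2$ matrix of parabolic cylinder functions, and show that it raises the asymptotic Sudakov exponent by a factor $5/4$.

## 1. Introduction

The s-channel process $u\bar d\to t\bar b$ probes the $Wtb$ vertex with a timelike $W$ boson. Its cross section is known at NLO [2]. The NNLO calculation [3] omits the exchange of colour between the light and heavy quark lines, which has been computed for the t-channel [4].

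Higher orders are estimated by threshold resummation. Zhu, Li, Wang and Zhang [1] used soft-collinear effective theory (SCET) to derive

$$\sigma=f\otimes f\otimes H\otimes S\otimes J \tag{1.1}$$

for small invariant mass $s_4$ of the system recoiling against the top quark. They resummed the logarithms of $s_4$ at NNLL accuracy. Kidonakis has given soft-gluon corrections through N³LO [5]. The three-loop anomalous dimension [6] and two-loop soft functions [7] with a massive leg are now also available.

Resummations based on (1.1) take $H$ at fixed order, which requires an energetic recoil jet. At the threshold of the *total* cross section,

$$\delta=1-m_t^2/\hat s\to0,$$

the jet energy vanishes. Then $H$ contains $\alpha_s^n\ln^{2n}\delta$ at every order. No fixed logarithmic accuracy in $s_4$ therefore determines the leading threshold logarithms of the total cross section.

In this paper we determine these logarithms to all orders. With $a_s=\alpha_s/4\pi$, $L=\ln(1/\delta)$ and $\mu_F=m_t$, we find

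$$\hat\sigma=\hat\sigma_0\,e^{8C_Fa_sL^2}\,R(a_sL^2),\qquad R(z)=\langle 1|F^\dagger(z)F(z)|1\rangle , \tag{1.2}$$

up to terms $a_s^nL^k$ with $k<2n$. Here $|1\rangle$ is the Born colour state, and the colour matrix $F$ is given in closed form in eqs. (4.13) and (4.16). Omitting colour exchange gives $R=1$. The full result grows as $e^{2C_Fz}/N_c^2$.

We use the cancellation of poles between momentum regions, a method developed in [8, 9]. In [9] the required hard function is an exponential. Here it is not, and we derive it from the same pole conditions. This leads to a Riccati equation of the type found by Kirschner and Lipatov for Regge double logarithms [10]. Related nested logarithms occur in exclusive processes with soft fermion exchange [11].

Section 2 collects the effective theory results that we use, and section 3 describes the kinematics. Section 4 derives the resummed cross section, and section 5 expands it through N⁴LO. Section 6 contains checks and the asymptotic behaviour, and section 7 concludes. The one loop integral that we need is evaluated in the appendix.

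## 2. Brief review of the effective theory

We work in $d=4-2\epsilon$ and set $\mu=m_t\equiv m$. In SCET [12], or equivalently in the expansion by regions [13], each loop or real emission belongs to a mode of definite virtuality $k^2$ and supplies a factor $(m^2/k^2)^\epsilon$. At relative order $a_s^n$ there are poles up to $1/\epsilon^{2n}$.

We keep the leading poles by taking $\epsilon\to0$ with

$$z=a_s/\epsilon^2$$

and the factors $(m^2/k^2)^\epsilon$ held fixed. The running of the coupling, non-cusp anomalous dimensions and phases $e^{i\pi\epsilon}$ drop out in this limit.

The derivation rests on three standard inputs, which we do not reprove.

**(i) Modes.** A wide-angle process with a soft external particle has hard modes, soft modes, and modes collinear to the energetic massless partons [12, 13]. When two outgoing partons become collinear, the amplitude factorizes into hard coefficients and collinear matrix elements [14].

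**(ii) Infrared poles.** An amplitude has the form $\mathcal M=Z\mathcal M_{\rm fin}$ [15]. In soft and timelike collinear limits, the anomalous dimension of $Z$ is at most linear in the large logarithms. The leading poles of $Z$ are therefore the exponential of the one-loop poles. The one-loop factor multiplying the Born amplitude is

$$z\Big[\sum_{i<j}2\,\mathbf T_i\!\cdot\!\mathbf T_j\Big(\frac{m^2}{|s_{ij}|}\Big)^{\epsilon}+\sum_i\mathbf T_i\!\cdot\!\mathbf T_t\Big(\frac{m^2}{|s_{it}|}\Big)^{2\epsilon}\Big], \tag{2.1}$$

where $s_{ij}=2p_i\cdot p_j$ and the sums run over massless partons.

**(iii) Mass factorization.** The poles of an inclusive partonic cross section are removed by process-independent factors for the incoming partons.

We will use one algebraic fact three times. Let $X=e^{\epsilon L}$ and $Y=e^{\epsilon\ell}$, where $L$ and $\ell$ are large logarithms. Let $Q=\sum_nz^nQ_n(X,Y)$ be the leading-pole part of a quantity that is finite as $\epsilon\to0$ at fixed $L$ and $\ell$. Suppose that $Q_n$ contains only monomials $X^iY^j$ with $0\le j\le n$ and $j\le i\le2n$. Then

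$$Q=q\big(z(1-X)^2,\;zX(1-X)(Y-1)\big) \tag{2.2}$$

for some power series $q$.

To prove this, expand around $Y=1$:

$$Q_n=\sum_{k=0}^nX^k(Y-1)^kp_k(X),\qquad \deg p_k\le2n-k .$$

Finiteness requires $Q_n$ to vanish to order $2n$ at $X=Y=1$. Subleading poles cannot cancel a remainder, since they carry fewer powers of $1/\epsilon$ for given powers of the logarithms. Hence $(1-X)^{2n-k}$ divides $p_k$, and by the degree bound the quotient is constant. This gives (2.2).

If $Y$ is absent, then $Q=q(z(1-X)^2)$, with the finite limit $q(a_sL^2)$. The function $q(z)$ is the value of $Q$ at $X=0$, which is the contribution of the hard mode alone.

## 3. Analysis of kinematics

Near threshold the Born cross section for $u(p_u)+\bar d(p_d)\to t+\bar b(p_b)$ is

$$\hat\sigma_0=\frac{g_W^4|V_{ud}V_{tb}|^2\,m^2}{128\pi\,(m^2-M_W^2)^2}\;\delta^2\,[1+O(\delta)] . \tag{3.1}$$

At higher orders, all massless final-state partons together carry an energy of order $m\delta$.

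Write $p_u=mn_u/2$ and $p_d=mn_d/2$. Define $k^+=n_u\cdot k$ and $k^-=n_d\cdot k$, and set

$$x_u=p_b^+/m,\qquad x_d=p_b^-/m .$$

Then $|s_{bu}|=x_um^2$, $|s_{bd}|=x_dm^2$ and $|s_{bt}|=(x_u+x_d)m^2$. For $x_u\sim x_d\sim\delta$ and $X=\delta^{-\epsilon}$, the modes are:

| mode | $(k^+,k^-)/m$ | factor |
|---|---|---|
| hard | $(1,1)$ | $1$ |
| $u$-collinear | $(\delta,1)$ | $X$ |
| $d$-collinear | $(1,\delta)$ | $X$ |
| soft | $(\delta,\delta)$ | $X^2$ |

Only the soft mode can be emitted into the final state.

The soft antiquark can be created in two ways. The hard vertex may contain the soft $b$ field directly, at a cost $\delta^{3/2}$. We call its coefficient $C_0$. Alternatively, a collinear gluon may turn into the soft $\bar b$ and a collinear $b$, which then enters the hard vertex.

The second mechanism is nominally of order $\delta$. However, at the leading soft-quark vertex the $b$ and $\bar b$ together carry one unit of angular momentum along the beam. The helicity of the light quark is conserved, so the order-$\delta$ term vanishes, and both mechanisms start at $\delta^{3/2}$. Similarly, an incoming gluon cannot produce two such pairs at that order. The gluon channels are therefore power suppressed.

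We define the colour operators

$$A_i=\mathbf T_b\cdot\mathbf T_i,\qquad A_u+A_d+A_t=-C_F .$$

In the orthonormal s-channel singlet–octet basis $|1\rangle,|8\rangle$, with $r=\sqrt{N_c^2-1}$, they are

$$A_u=\frac1{2N_c}\begin{pmatrix}0&r\\ r&-2\end{pmatrix},\qquad A_d=\frac1{2N_c}\begin{pmatrix}0&-r\\ -r&2-N_c^2\end{pmatrix}. \tag{3.2}$$

The eigenvalues of $A_u$ are $(\pm N_c-1)/2N_c$. Those of $A_d$ are $1/2N_c$ and $-C_F$. The projector $P$ onto the eigenvalue $-C_F$ satisfies $\langle1|P|1\rangle=1/N_c^2$.

## 4. Factorization and resummation

### 4.1 The cross section

Write the leading poles of $C_0$, relative to the Born coefficient, as

$$C_0=e^{-2C_Fz}F(z),\qquad F(0)=1. \tag{4.1}$$

Take moments $\hat\sigma(N)=\int_0^1d\delta\,(1-\delta)^{N-1}\hat\sigma$, and let $X=N^\epsilon$. By the mode decomposition, the unsubtracted ratio $\hat\sigma(N)/\hat\sigma_0(N)$ is at order $z^n$ a polynomial in $X$ of degree at most $2n$. Its $X^0$ term has only hard loops and no additional radiation. It equals $\langle1|C_0^\dagger C_0|1\rangle$.

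The corresponding ratio for Drell–Yan production is [16]

$$\exp\big[4C_Fz(X^2-1)\big], \tag{4.2}$$

which becomes $\exp(8C_Fa_s\ln^2N)$ after mass factorization.

By (iii), the quotient of the two ratios is finite. It has the same polynomial structure, and at $X=0$ it equals $R(z)=\langle1|F^\dagger F|1\rangle$. By (2.2) it is therefore $R(z(1-X)^2)$. This establishes (1.2), because $\ln N$ can be replaced by $L$ at double-logarithmic accuracy. It remains to find $F$.

### 4.2 The amplitude at wide angle

The coefficient $C_0$ is evaluated at $p_b=0$, so it also governs the decay $t\to bu\bar d$ with a soft $b$. We use the decay kinematics, where all collinear limits are timelike.

Let $\mathcal A$ be the virtual amplitude relative to the Born amplitude. From (2.1) and colour conservation, its one-loop term is

$$z\big[-2C_F-A_u-A_d+2A_ux_u^{-\epsilon}+2A_dx_d^{-\epsilon}+A_t(x_u+x_d)^{-2\epsilon}\big]. \tag{4.3}$$

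For $x_u\sim x_d\sim\delta$ and $X=\delta^{-\epsilon}$, this reduces to

$$z\big[-C_F(2+X^2)-(A_u+A_d)(1-X)^2\big].$$

The second term is finite. By (ii), $e^{C_Fz(2+X^2)}\mathcal A$ is then finite to all orders, and (2.2) gives

$$\mathcal A=e^{-C_Fz(2+X^2)}\,F\big(z(1-X)^2\big). \tag{4.4}$$

This form holds in production kinematics as well. Subtracting its poles gives the hard function of (1.1) near threshold:

$$H\propto e^{-4C_Fa_sL^2}\,F(a_sL^2)|1\rangle\langle1|F^\dagger(a_sL^2). \tag{4.5}$$

The term of (4.4) linear in $X$ comes from one collinear loop attached to a hard coefficient. To evaluate it we need the amplitude in the collinear limit.

### 4.3 The collinear limit

Take $x_u\ll x_d\ll1$, and define $X=x_d^{-\epsilon}$ and $XY=x_u^{-\epsilon}$. Collinear loops have $k^+\sim x_um$, and all other loops have $k^+\sim m$ or $x_dm$. In either case $k^-\sim m$ or $x_dm$.

A collinear loop thus supplies $XY$ or $X^2Y$, and any other loop supplies $1$, $X$ or $X^2$. The monomials satisfy the conditions of section 2.

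The one-loop term (4.3) becomes

$$z\big[-C_F(2+X^2)+2A_uX(Y-1)-(A_u+A_d)(1-X)^2\big].$$

The only colour matrix in its poles is $A_u$, so there is no ordering ambiguity in exponentiating them. Introduce

$$\tau=\sqrt z,\qquad\xi=\tau X,\qquad\eta=\tau-\xi .$$

Then (ii) and (2.2) give

$$e^{2C_Fz}\mathcal A=\exp\big[-C_F\xi^2+2A_u\tau\xi(Y-1)\big]\;q\big(\eta^2,\;\eta\xi(Y-1)\big). \tag{4.6}$$

Let $G_u(\tau,\eta)$ be the value of (4.6) at $Y=0$. It contains no collinear loop, so it is the hard coefficient for an exactly collinear $ub$ pair. At $X=0$ only hard loops remain. Regarding $F$ as a function of $\tau$ until the end of this section, we have

$$G_u(\tau,\tau)=F(\tau). \tag{4.7}$$

We now compute the coefficient of $Y^1$ in two ways.

First, differentiate (4.6) with respect to $Y$ at $Y=0$, and differentiate $G_u$ with respect to $\tau$ at fixed $\eta$. Both results contain the derivative of $q$ in its second argument. Eliminating it gives

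$$e^{2C_Fz}\mathcal A\big|_{Y^1}=-\xi\big[\partial_\tau G_u+2(C_F+A_u)\,\xi\,G_u\big]. \tag{4.8}$$

Second, this coefficient is one collinear loop attached to $G_u$. The appendix shows that the loop acts on each power of $X$ as

$$X^k\;\mapsto\;2A_uz\,XY\,\frac{1+kX^{k+1}}{k+1}=2A_uz\,XY\Big[X^{k+1}+\int_X^1dX'\,X'^k\Big].$$

Hence

$$e^{2C_Fz}\mathcal A\big|_{Y^1}=2A_u\,\xi\,\big[\xi G_u+I_u\big],\qquad I_u(\tau,\eta)=\int_0^\eta d\eta'\,G_u(\tau,\eta'). \tag{4.9}$$

Equating (4.8) and (4.9), and repeating the argument for $x_d\ll x_u$, we obtain

$$-\partial_\tau G_i=2(C_F+2A_i)(\tau-\eta)\,G_i+2A_iI_i,\qquad i=u,d. \tag{4.10}$$

Finally, let $X\to0$ in (4.9) at fixed $XY$. This isolates the contribution with one $u$-collinear loop and otherwise only hard loops. It equals $2A_u\tau I_u(\tau,\tau)\,x_u^{-\epsilon}$.

At wide angle, this term and its $d$-collinear counterpart make up the coefficient of $X$ in $e^{2C_Fz}\mathcal A$. By (4.4), that coefficient is $-\tau\,dF/d\tau$. Therefore

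$$-\frac{dF}{d\tau}=2A_uI_u(\tau,\tau)+2A_dI_d(\tau,\tau). \tag{4.11}$$

Equations (4.7), (4.10) and (4.11) determine $F$ order by order. They are linear and hold for each helicity amplitude. A spin structure absent at Born level has $F(0)=0$, and so acquires no leading poles.

### 4.4 Solution

Work in an eigenspace of $A_i$ with eigenvalue $\lambda$, and set

$$\kappa=C_F+2\lambda .$$

The coefficients of (4.10) depend only on $\xi=\tau-\eta$. We therefore take the Laplace transform in $\eta$ at fixed $\xi$, defined term by term through $\eta^n\to n!/\omega^{n+1}$.

In the variables $(\eta,\xi)$ we have $(\partial_\eta-\partial_\xi)I=G$, with $I=0$ at $\eta=0$. The transformed equations are

$$\partial_\xi\tilde I=\omega\tilde I-\tilde G,\qquad\partial_\xi\tilde G=-2\kappa\xi\,\tilde G-2\lambda\tilde I .$$

Let $\phi(\omega;\lambda)=2\lambda/\omega+\dots$ be the unique series in $1/\omega$ that solves

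$$2\kappa\,\phi'=\phi^2+\omega\phi-2\lambda . \tag{4.12}$$

Define $\Delta=2\lambda\tilde I-\phi(\omega+2\kappa\xi;\lambda)\,\tilde G$. The two transformed equations and (4.12) give

$$\partial_\xi\Delta=\big[\omega+\phi(\omega+2\kappa\xi;\lambda)\big]\Delta .$$

At each order in the colour charges, $\Delta$ is a polynomial in $\xi$. Its lowest nonzero order would satisfy $\partial_\xi\Delta=\omega\Delta$, which no nonzero polynomial does. Hence $\Delta=0$.

At $\xi=0$ this states that $2A_i\tilde I_i=\phi(\omega;A_i)\tilde F$. Inserting it into (4.11), with $F=\sum_nF_n\tau^{2n}$, gives

$$\boxed{\;\tilde F(\omega)=\sum_{n\ge0}\frac{(2n)!\,F_n}{\omega^{2n+1}}=\big[\,\omega+\phi(\omega;A_u)+\phi(\omega;A_d)\,\big]^{-1}.\;} \tag{4.13}$$

To solve (4.12), first take $\lambda,\kappa>0$ and define

$$\psi_\alpha(\omega)=\int_0^\infty dt\;t^{\alpha-1}e^{-\omega t-\kappa t^2}. \tag{4.14}$$

These functions obey

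$$\psi_\alpha'=-\psi_{\alpha+1},\qquad\alpha\psi_\alpha=\omega\psi_{\alpha+1}+2\kappa\psi_{\alpha+2}. \tag{4.15}$$

It follows that $\phi=2\kappa\psi_{\alpha+1}/\psi_\alpha$ with $\alpha=\lambda/\kappa$. In terms of parabolic cylinder functions,

$$\phi(\omega;\lambda)=\frac{2\lambda}{\sqrt{2\kappa}}\,\frac{D_{-1-\lambda/\kappa}(\omega/\sqrt{2\kappa})}{D_{-\lambda/\kappa}(\omega/\sqrt{2\kappa})}=\cfrac{2\lambda}{\omega+\cfrac{2(\lambda+\kappa)}{\omega+\cfrac{2(\lambda+2\kappa)}{\omega+\cdots}}}\;. \tag{4.16}$$

The coefficients of the $1/\omega$ expansion are polynomials in $\lambda$ and $\kappa$. The continued fraction therefore generates the required series for all values of these parameters.

Two special cases are elementary:

$$\kappa=0:\quad\phi=\tfrac12\big(\sqrt{\omega^2+8\lambda}-\omega\big),\qquad\qquad\kappa=\lambda:\quad\omega+\phi=1/\psi_1 . \tag{4.17}$$

In the second case $\psi_1$ is the term-by-term transform of $e^{-\kappa\tau^2}$. For $N_c=3$, the pairs $(\lambda,\kappa)$ are $(\frac13,2)$ and $(-\frac23,0)$ for $A_u$, and $(\frac16,\frac53)$ and $(-\frac43,-\frac43)$ for $A_d$.

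## 5. N⁴LO expansion of the resummed cross section

Write $\phi=\sum_k\phi_k\,\omega^{-2k-1}$. From (4.16),

$$\begin{aligned}\phi_0&=2\lambda, &\phi_1&=-4\lambda(C_F+3\lambda),\\ \phi_2&=-2(3C_F+8\lambda)\,\phi_1,\qquad &\phi_3&=4(15C_F^2+77C_F\lambda+99\lambda^2)\,\phi_1 .\end{aligned}$$

With $\Sigma_k=\phi_k(A_u)+\phi_k(A_d)$, eq. (4.13) is the recursion

$$(2n)!\,F_n=-\sum_{k=0}^{n-1}(2n-2k-2)!\;\Sigma_k\,F_{n-1-k}. \tag{5.1}$$

Its first terms are

$$F_1=-(A_u+A_d),\qquad F_2=\tfrac12(A_u^2+A_d^2)-\tfrac16(A_u+A_d)A_t . \tag{5.2}$$

The one-loop term annihilates $|1\rangle$, so exponentiating it would give $R=1$. The two-loop term does not annihilate $|1\rangle$.

Using $\Sigma_0|1\rangle=0$, the coefficients of $R=1+\sum_{n\ge2}R_nz^n$ are

$$R_2=-\frac{2(\Sigma_1)_{11}}{4!},\qquad R_3=-\frac{2(\Sigma_2)_{11}}{6!},\qquad R_4=\frac{2(\Sigma_1^2-\Sigma_3)_{11}}{8!}+\frac{(\Sigma_1^2)_{11}}{(4!)^2}.$$

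From (3.2), $(A_u^2+A_d^2)_{11}=C_F/N_c$ and $(A_u^3+A_d^3)_{11}=-C_F/4$. Thus

$$R(z)=1+\frac{C_F}{N_c}\Big[z^2-\frac{17C_F-6C_A}{45}\,z^3\Big]+O(z^4). \tag{5.3}$$

For $N_c=3$ one also finds $(\Sigma_1^2)_{11}=152/3$ and $(\Sigma_3)_{11}=-98792/81$, so that

$$R(z)=1+\frac49z^2-\frac{56}{1215}z^3+\frac{30817}{204120}z^4+\dots \tag{5.4}$$

The leading threshold logarithms of the total cross section through N³LO are

$$\frac{\hat\sigma}{\hat\sigma_0}=1+\frac{32}3a_sL^2+\frac{172}3a_s^2L^4+\frac{251464}{1215}a_s^3L^6+\dots \tag{5.5}$$

The soft anomalous dimension matrix of [1, 5] cannot generate $R$. At threshold its off-diagonal entries are proportional to $\ln(\hat u/\hat t)$, which is not a large logarithm.

## 6. Discussion

### 6.1 Checks

**One loop.** As $x_t=m^2/\hat s\to1$, the hard coefficient $c^h_{11}$ of [1] behaves as

$$C_F\Big[-6\ln^2(1-x_t)-4\,{\rm Li}_2\Big(\frac{x_t}{x_t-1}\Big)\Big]\to-4C_FL^2 .$$

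This agrees with (4.5).

**An unused all-order condition.** We used only the coefficients of $X^0$ and $X^1$ in (4.4). The coefficient of $X^2$ in $e^{2C_Fz}\mathcal A$ is

$$z\big(\tfrac12F''-C_FF\big),$$

where primes denote $\tau$ derivatives. It must equal the contribution of one soft loop plus that of two collinear loops. The latter lie in the same sector, since a sector that does not emit the soft quark is scaleless.

By (4.3), the soft loop gives $zA_tF$. To find the $u$-collinear loops, let $X\to0$ in (4.6) at fixed $W=XY$. The result is $e^{(C_F+2A_u)\zeta^2}G_u(\tau+\zeta,\tau)$ with $\zeta=-\tau W$. By (4.10), its $W^2$ coefficient is $-zA_u\partial_\tau I_u$, evaluated at $\eta=\tau$.

Differentiating (4.11) shows that the two sectors sum to $z[\frac12F''+(A_u+A_d)F]$. The condition thus reduces to $A_u+A_d+A_t=-C_F$, and it holds to all orders.

**Factorizable s-channel production.** Without colour exchange, the moments are a product of the Drell–Yan cross section and the spectral density of the $t\bar b$ current [2]. The latter has no double logarithms at threshold. Accordingly, (4.13) gives $R\to1$ as $N_c\to\infty$ at fixed $a_sN_c$.

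**Factorizable t-channel production.** The derivation also applies to $ub\to td$ with a soft $d$ quark. At large $N_c$, the operators for the two beams act on the Born state as $-C_F$ and $0$. Equations (4.13) and (4.17) then give $F=e^{C_Fz}$, and the total exponent is $10\,C_Fa_sL^2$.

Independently, the process is a product of two deep-inelastic scatterings. The light line has $Q^2\sim m^2/N$, and its exponent is [16]

$$C_Fa_s\big[2\ln^2N-4\ln N\ln(Q^2/m^2)\big]=6\,C_Fa_s\ln^2N .$$

The heavy line contributes $4\,C_Fa_s\ln^2N$ [17]. The sum agrees with our exponent, which also tests the treatment of real radiation in section 4.1.

**A two-loop calculation.** The same equations describe the soft limit of the three-point form factor of ${\rm Tr}\,\varphi^3$ in planar $\mathcal N=4$ super Yang–Mills theory. There $A_u=A_d=-N_c/2$ and $A_t=0$, and the soft particle has Casimir $N_c$, so $\kappa=0$.

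Then $\tilde F=(\omega^2-4N_c)^{-1/2}$, and $F$ is the Bessel function $I_0(2gL)$ with $g^2=N_ca_s$. After removing the exponentiated one-loop term, we predict a two-loop remainder $-L^4/4$.

The remainder computed in [18] is, apart from terms with zeta values,

$$-\tfrac32{\rm Li}_4(u)+\tfrac34{\rm Li}_4\Big(\!-\frac{uv}w\Big)-\tfrac32\ln w\,{\rm Li}_3\Big(\!-\frac uv\Big)+\tfrac1{16}\ln^2u\ln^2v+\tfrac1{32}\ln^2u\,\big(\ln^2u-4\ln v\ln w\big),$$

summed over permutations of $u,v,w$, with $u+v+w=1$. For $u=v=e^{-L}\to0$, only the last three terms contribute $L^4$. They give $-\frac12+\frac18+\frac18=-\frac14$, as predicted. This tests the failure of exponentiation directly.

### 6.2 Asymptotic behaviour

For $N_c=3$ we now show that

$$R(z)=\frac{e^{2C_Fz}}{N_c^2}\big[1+O(z^{-1/2})\big],\qquad z\to\infty . \tag{6.1}$$

Separate the eigenvalue $-C_F$ in (4.13) by writing

$$\tilde F^{-1}=\omega+\phi(\omega;-C_F)P+\tilde K .$$

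By (4.17), the inverse of the first two terms is the transform of $E(\tau)=e^{C_F\tau^2}P+1-P$. Hence $F=E-E*K*F$, where $*$ denotes convolution on $[0,\tau]$.

The function $K(\tau)$ grows at most exponentially. Its two channels with $\lambda,\kappa>0$ have positive continued fractions. By Stieltjes' theorem they are cosine transforms of finite positive measures, and so are bounded. The channel with $\kappa=0$ has a convergent series in $1/\omega$, and so is of exponential type.

It follows that $\|E*K\|\le c\,e^{C_F\tau^2}$ for some constant $c$. For $U=e^{-C_F\tau^2}F$ we then have

$$\big\|U(\tau)-e^{-C_F\tau^2}E(\tau)\big\|\le c\int_0^\tau d\eta\,e^{-2C_F\eta(\tau-\eta)}\|U(\eta)\|\le\frac{2c}{C_F\tau}\sup_{\eta\le\tau}\|U(\eta)\| .$$

Thus $U$ is bounded and $U=P+O(1/\tau)$. Since $\langle1|P|1\rangle=1/N_c^2$, this proves (6.1).

The coefficient of $a_sL^2$ in the exponent of the double-logarithmic series therefore changes from $8C_F$ to $10C_F$. The dominant term is the $1/N_c^2$ component of the Born state in which the $\bar b$ and the incoming $\bar d$ form a singlet. The limits of large $N_c$ and large $z$ do not commute.

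### 6.3 Matching and size

Let $\hat\sigma_{\rm fact}(N)$ be the cross section without colour exchange, at any available fixed-order or logarithmic accuracy. The product

$$\hat\sigma_{\rm fact}(N)\,R(a_s\ln^2N)$$

retains that accuracy at leading colour and leaves the NLO term unchanged. When $\hat\sigma_{\rm fact}$ includes the Drell–Yan exponent, the product also contains all double logarithms in full colour.

The correction is small at present colliders. For $\alpha_s=0.108$ and $L=2$, eq. (5.4) gives $R-1\approx5\times10^{-4}$. This does not bound the colour-exchange terms with fewer logarithms, which we have not computed.

## 7. Conclusions

We have summed the double logarithms of the total s-channel single top cross section at its absolute threshold, to all orders and with exact colour dependence. They consist of the Drell–Yan exponential and a colour-exchange function, given in closed form by (1.2), (4.13) and (4.16). The same matrix gives the threshold behaviour (4.5) of the hard function, which earlier resummations keep at fixed order.

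The result covers the tower $\alpha_s^nL^{2n}$ and rests on the standard factorization inputs of section 2. Running-coupling effects and the lower logarithms from colour exchange remain open.

## Appendix A. The one-loop collinear kernel

The term with one collinear loop is proportional to $(-s_{bu})^{-\epsilon}$, so its cut in $s_{bu}$ determines it. The use of such cuts for evolution kernels follows [19].

A loop that does not involve both the $u$ and $b$ legs is scaleless. Since their flavours differ, the only cut is the hard amplitude for an on-shell $ub$ pair, times $ub\to ub$ scattering through one-gluon exchange. Its colour factor is $A_u$.

In the rest frame of the pair, take the polar axis along $p_d$. The intermediate $b$ has momentum fraction $y=\sin^2(\theta/2)$, and the external one has fraction $x=x_d$. If $\gamma$ is the angle between them, the cut is proportional to

$$\int d\Omega_{d-1}\;\frac{h(y)\,S}{\sin^2(\gamma/2)} . \tag{A.1}$$

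Here $h(y)$ is the hard amplitude divided by its spinor structure, and the spin factor $S$ equals $1$ at $\gamma=0$. At small $y$, $h$ is a sum of powers $y^{-k\epsilon}$, up to power corrections.

For $x\to0$, poles of (A.1) arise only from $\gamma\to0$ and $y\to0$. Power corrections to $h$ produce none. Neither does the endpoint $y\to1$, where the $u$ quark is soft and $h$ has only logarithms. The $W$ pole is avoided by giving $M_W^2$ its imaginary part. We therefore need $S$ only at small angles.

Use $w=\sqrt y\,e^{i\vartheta}$, with $\vartheta$ the azimuth, and let $w_0$ be its value for the external quark. At small angles the scattering amplitude is proportional to $1/|w-w_0|^2$ for either helicity. The two components of the $b$ spinor are proportional to $1$ and $\bar w$, and each helicity amplitude selects one of them. Hence $S=1$ or $S=\bar w/\bar w_0$.

The difference between the two kernels is $1/[\bar w_0(w-w_0)]$. Its azimuthal average is $-\theta(x-y)/x+O(\epsilon)$, which produces no pole. We may therefore set $S=1$.

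For $h=y^{-k\epsilon}$, (A.1) is a standard angular integral [20]. Its ratio to the case $k=0$ is

$$\frac{\Gamma(1-(k+1)\epsilon)\,\Gamma(1-2\epsilon)}{\Gamma(1-\epsilon)\,\Gamma(1-(k+2)\epsilon)}\;{}_2F_1(k\epsilon,1;1-\epsilon;1-x). \tag{A.2}$$

As $x\to0$, the hypergeometric function becomes

$$\frac{\Gamma(1-\epsilon)\,\Gamma(-(k+1)\epsilon)}{\Gamma(1-(k+1)\epsilon)\,\Gamma(-\epsilon)}+\frac{\Gamma(1-\epsilon)\,\Gamma((k+1)\epsilon)}{\Gamma(k\epsilon)}\,x^{-(k+1)\epsilon}.$$

At leading order in $\epsilon$, with $X=x^{-\epsilon}$ fixed, (A.2) is therefore

$$\frac{1+kX^{k+1}}{k+1}.$$

The case $k=0$ is normalized by the term $2A_uz\,x_u^{-\epsilon}$ of (4.3). This gives the map used in (4.9).
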